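\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dimo}{\noindent\emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{\bf Classifying PL 4-manifolds\\ of gem-complexity nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that exactly two closed connected PL 4-manifolds have gem-complexity 9, namely $\#_3\CP$ and $\CP\#_2(-\CP)$. This extends the classification by Casali and Cristofori to all coloured triangulations with at most 20 4-simplices, and shows that no exotic structure occurs among them. The proof does not examine the 47 million catalogued crystallizations of order 20: it finds embedded 2-spheres by counting short bicoloured cycles, and then applies results on surgeries between lens spaces. We also show that an exotic $\Sp^4$ (resp.\ $\CP$) would have gem-complexity at least 12 (resp.\ 13).
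\end{abstract}

\section{Introduction and main results}

A census of small triangulations raises the problem of recognizing the manifolds it contains. In dimension four this is delicate, since homeomorphic manifolds need not be PL-homeomorphic. The usual approach is a computer search for moves connecting the triangulations: see \cite{BBS} for generalized triangulations with at most six 4-simplices.

Within {\it crystallization theory}, the size of a closed connected PL 4-manifold $M$ is measured by its {\it gem-complexity} $k(M)=p-1$, where $2p$ is the least number of 4-simplices in a coloured triangulation of $M$. Casali and Cristofori \cite{CC} classified by computer all manifolds with $k(M)\le 8$. They also generated the $47\,623\,129$ rigid dipole-free crystallizations of order 20, and deduced that a manifold with $k(M)=9$ is simply-connected, with second Betti number $\beta_2\le3$. The recognition of these manifolds was left open. As they observed, an exotic $\CP\#_2(-\CP)$ might occur among them.

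The present paper solves this problem. Manifolds are considered regardless of orientation.

\begin{theorem}\label{main}
Let $M$ be a closed connected PL 4-manifold. Then:
\begin{itemize}
\item $k(M)=9\ \Longleftrightarrow\ M$ is PL-homeomorphic to either $\#_3\CP$ or $\CP\#_2(-\CP)$;
\item if $k(M)\le 9$, then $M$ is PL-homeomorphic to $\Sp^4$, to $\mathbb{RP}^4$, or to a connected sum of copies of $\pm\CP$, $\Sp^2\times\Sp^2$ and $\Sp^3$-bundles over $\Sp^1$.
\end{itemize}
\end{theorem}

In particular, no exotic $\CP\#_2(-\CP)$ or $\#_3\CP$ admits a {\it simple crystallization} in the sense of \cite{BS}. For the two smallest Betti numbers we can go further.

\begin{theorem}\label{small}
Let $M$ be a closed simply-connected PL 4-manifold.
\begin{itemize}
\item If $\beta_2(M)=0$ and $k(M)\le 11$, then $M$ is PL-homeomorphic to $\Sp^4$.
\item If $\beta_2(M)=1$ and $k(M)\le 12$, then $M$ is PL-homeomorphic to $\CP$.
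\end{itemize}
\end{theorem}

We start from the handle decompositions induced by a crystallization, which were used in \cite{CCG} to study simple crystallizations. The main external tools are the theorem of Wu and Yang \cite{WY} on surgeries between lens spaces, the theory of Floer simple manifolds \cite{RR}, and Fintushel's classification of circle actions \cite{F}. No new computation is involved. From \cite{CC} we take the classification for $k\le8$ and the simple connectivity for $k=9$, and we use one fact from the 3-dimensional census, (C2) below.

We do not settle gem-complexity 10. The least $k$ such that two homeomorphic, non-PL-homeomorphic manifolds both have gem-complexity at most $k$ remains unknown. It is at least 10 by Theorem~\ref{main}, and at most 69 by \cite{BS}.

\section{Basic notions of crystallization theory}\label{basic}

We refer to \cite{FGG,CC} for the general theory, and we identify the PL and smooth categories. The letters $a,b,c,d,e$ always denote the five colours, in some order.

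A 5-coloured graph $\Gamma$ encodes a pseudocomplex $K=K(\Gamma)$, with a 4-simplex $\sigma_x$ for each vertex $x$. The simplices whose vertices carry a given set of colours correspond to the components of the subgraph with the complementary colours. In a {\it crystallization} of $M$ we have $|K|\cong M$, and $K$ has five vertices, which we name by their colours.

We write $\Gamma_{abc}$ for the subgraph with colours $a,b,c$, and $K_{abc}$ for the subcomplex spanned by the vertices $a,b,c$; similarly for other sets of colours. The triangles of $K_{abc}$ correspond to the {\it $de$-cycles}, i.e.\ the components of $\Gamma_{de}$. Their number is $g_{de}$, and the length of a cycle $\alpha$ is $|\alpha|$. A cycle of length two is a {\it double edge}. To {\it cancel} it means to delete its two vertices and weld the hanging edges of equal colour.

Let $t_{ab}+1$ be the number of edges of $K$ joining $a$ and $b$, and let $T$ be the sum of the ten numbers $t_{ab}$. The crystallization is {\it simple} if $T=0$. If $M$ is simply-connected and $\Gamma$ has order $2p$, Euler characteristic computations (see \cite{CC,BC}) give
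\begin{equation}\label{count}
p-1=3\beta_2+T,\qquad g_{de}=\beta_2+1+t_{ab}+t_{bc}+t_{ca}+t_{de}.
\end{equation}
We need two further known facts.
\begin{itemize}
\item[(C1)] A simply-connected $M$ has a crystallization of minimum order which is {\it rigid}: no two equally coloured edges lie on three common bicoloured cycles \cite[Section 2]{CC}.
\item[(C2)] Every crystallization of $\Sp^3$ of order 20 has two equally coloured edges lying on two common bicoloured cycles (\cite{Lins}; see \cite[Section 3]{CC}).
\end{itemize}

Denote regular neighbourhoods by $N(\cdot)$. Then $M=N(K_{abc})\cup N(K_{de})$, and each triangle of $K_{abc}$ is the core of a 2-handle. The piece $N(K_{de})$ contributes $t_{de}$ 3-handles and one 4-handle.

The link of $c$ in $K$ is a 3-sphere. It contains the link $\Theta_c$ of $c$ in $K_{abc}$, a connected graph whose edges correspond to the $de$-cycles. The complement of $\Theta_c$ deformation retracts onto a connected bipartite graph $\Theta^*_c$, whose edges correspond to the $ab$-cycles. The loop linking the edge $\alpha$ of $\Theta_c$ is the closed path $w_c(\alpha)$ of length $|\alpha|$ in $\Theta_c^*$ which lists the $ab$-cycles through the successive vertices of $\alpha$. Deleting $\alpha$ from $\Theta_c$ adds to the complement a 2-cell along $w_c(\alpha)$. A 2-sphere which is a subcomplex of $K_{abc}$ is locally flat if it determines unknotted cycles in $\Theta_a,\Theta_b,\Theta_c$.

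\begin{proposition}\label{short}\
\begin{itemize}
\item[(a)] Attach a 2-cell to a connected bipartite graph along a closed path $w$, and suppose that the result has $H_1=\Z$ and $\pi_1\neq\Z$. Then $w$ uses at least three edges, each of them at least twice, and at least two of them an odd number of times. In particular, $w$ has length at least 8.
\item[(b)] Let $U$ be a connected spanning subgraph of $\Theta_c$ with exactly one cycle. Suppose that $U$ omits either one edge $\alpha$, with $|\alpha|\le6$, or two edges $\alpha,\alpha'$, with $|\alpha|+|\alpha'|\le8$. Then its cycle is unknotted.
\end{itemize}
\end{proposition}

\dimo
(a) The group $\pi_1$ is not free, so no edge is used exactly once. The graph has first Betti number two, and the class of $w$ is primitive, hence non-zero mod 2. If $w$ used only two edges, it would be homotopic to an embedded cycle, and $\pi_1$ would be free.

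(b) The knot group is the fundamental group of the complement of $U$, so (a) settles the first case. In the second case, the two attaching paths are independent mod 2. If one of them reduces to length two, identify its two edges and apply (a). Otherwise both are reduced of length four. If some edge is used only once overall, collapse from it and apply (a). If not, the paths are $xy^{-1}xz^{-1}$ and $yx^{-1}yz^{-1}$, and $H_1$ has 3-torsion, which is impossible.
\qed

Call a $de$-double edge $\delta$, with ends $x,y$, {\it reduced} if $x$ and $y$ lie on no common $ab$-, $bc$- or $ca$-cycle. Equivalently, $\delta$ is not a bridge of $\Theta_a$, $\Theta_b$ or $\Theta_c$. This always holds in a simple crystallization of order greater than two. It also holds in a rigid one of order greater than two. Indeed, if $x,y$ lay on a common $ab$-cycle, one of $a,b$ would not join them, and the edges of that colour at $x$ and $y$ would lie on three common cycles.

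Suppose that $\delta$ is reduced and $t_{de}=0$. Let $D_\delta$ be the union of the ball $N(K_{de})$ and the 2-handle dual to the triangle $\delta$.

\begin{definition}
The double edge $\delta$ is {\it flat} if $D_\delta$ is a disc bundle over $\Sp^2$.
\end{definition}

The polyhedron $\sigma_x\cup\sigma_y$ is the join of a triangle and a circle made of two edges, with these two edges identified. It collapses onto the cone over that circle from any point of the triangle. Taking first the barycentre and then the vertex $c$, we obtain
\begin{equation}\label{flat}
D_\delta\cong N(S),
\end{equation}
where $S$ is the 2-sphere formed by the $cde$-faces of $\sigma_x$ and $\sigma_y$.

\section{A move on double edges}

The following move will allow us to avoid double edges which are not flat.

\begin{proposition}\label{move}
Let $\Gamma$ be an order 20 crystallization of $M$ with $t_{de}=0$, and with $t_{ij}=0$ and $g_{ij}=4$ for all $i\in\{a,b,c\}$, $j\in\{d,e\}$. Suppose that $\Gamma$ has a reduced $de$-double edge $\delta$ which is not flat. Then, up to permuting $a,b,c$ and $d,e$, there is an order 20 crystallization $\Gamma^*$ of $M$, with the same numbers $t_{ij}$, having an $ab$-double edge $\delta^*$ such that:
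\begin{itemize}
\item[(i)] the $cd$-cycles through the ends of $\delta^*$ are distinct, of total length 12;
\item[(ii)] after $\delta^*$ is cancelled, there are no $ad$- or $bd$-double edges, all $ab$-cycles have length at most 8, and no $d$-edge has both ends on one $ab$-cycle.
\end{itemize}
\end{proposition}

\dimo
Cancel $\delta$, obtaining $\Gamma'$. Since $\delta$ is reduced, $\Sigma=K(\Gamma'_{abc})$ is a torus. The graph $\Gamma$ is recovered by cutting $\Sigma$ along an essential loop $\gamma$ of three edges and inserting two triangles, which are the ends of $\delta$.

\smallskip
{\it Step 1: $\gamma$ may be replaced by any isotopic loop $\gamma^*$ of three edges.}
In the links of $a,b,c$, cancellation and insertion are dipole moves. Hence these links remain spheres, and the numbers $t_{ij}$ are unchanged. Let $N'\subset K(\Gamma')$ be the 4-manifold where the barycentric coordinates of $d$ and $e$ have sum at most $1/2$. Its boundary contains $\Sigma$ as the locus where these coordinates agree.

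The insertion cuts $N'$ along the product of $\gamma$ and a triangle, which meets $\partial N'$ in an annulus transverse to $\Sigma$. This does not change the PL type of $N'$. The two new simplices then contribute a 2-handle, attached along $\gamma$ with the framing given by $\Sigma$. The links of $d$ and $e$ are likewise determined by the isotopy class of $\gamma$ in $\Sigma$. Since the rest of $M$ is a ball, insertion along $\gamma^*$ yields a crystallization of $M$.

\smallskip
{\it Step 2: a trefoil appears.}
The attaching circle of $D_\delta$ is a connected sum of two knots, lying in the links of $d$ and $e$. We may assume that the second is non-trivial.

Let $Y$ be the subcomplex of the link of $e$ spanned by the colours $a,b,c$. It is a spine of a 3-ball, with three vertices, four edges of each of the three types, and ten triangles, which correspond to the $d$-edges of $\Gamma$. Remove the triangle given by $\delta$. The remaining complex $Y'$ is a spine of the knot exterior, whose boundary is $\Sigma$ and whose meridian is $\gamma$. Thus $\pi_1(Y')$ has no free factor $\Z$. Moreover $H_2(Y';\Z_2)=0$.

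Collapse triangles of $Y'$ from free edges as long as possible, and let $C$ be the union of the $q\le9$ remaining triangles. As there is no free factor $\Z$, we have $q>0$, no edge outside $C$ remains, and the vertex links of $C$ are connected. So $\chi(C)=0$, and $C$ has $q+3$ edges, at most $\lfloor q/2\rfloor$ of each type. The edges cannot all have even degree. This leaves two cases:
\begin{itemize}
\item $q=9$, with one edge of degree three of each type;
\item $q=8$, with two edges of degree three, both of type $ab$, say.
\end{itemize}
All other edges have degree two. The edges of degree three form a circle $\zeta$ of length $r=3$ or $r=2$, respectively.

The link of a vertex of $\zeta$ is a theta graph or a dumbbell. Suppose it is a dumbbell. Split the vertex and an adjacent edge of $\zeta$ so as to detach one loop of the dumbbell. This is a homotopy equivalence, after which the edges of degree three contain no circle. Any triangles surviving further collapses would then form a cycle mod 2. So $\pi_1(C)$ would be free, a contradiction.

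Cutting $C$ along $\zeta$ therefore gives a surface with $\chi=0$, whose boundary covers $\zeta$ three times. It is connected, since $H_2(C;\Z_2)=0$. It is not an annulus, since $\langle \zeta,v\mid v\zeta v^{-1}=\zeta^{\pm2}\rangle$ is not a knot group. So it is a M\"obius band, and the knot is a trefoil. In $H_1(C)=\Z$, the circle $\zeta$ has class 2 and the core of the band has class 3. The torus $\partial N(C)$ is the annulus doubly covering the band, with its boundary circles identified to a regular fibre $\varphi$. This fibre has $3r$ edges and class 6.

\smallskip
{\it Step 3: there is a meridian with two edges.}
Number the boundary vertices of the band modulo $3r$. An essential (i.e.\ non-separating) edge joins $i$ to $i+h$, where $0<h<3r$ and $r\nmid h$. We claim that some essential edge has $|h-r|=1$ or $|h-2r|=1$.

If $r=2$, the band is an octagon centred at $c$ with two sides identified, and these give such an edge. If $r=3$, the triangles with two essential sides form a strip, whose other sides cut off arcs partitioning the boundary. Were $h$ always 1 or 8, all these arcs would have length 7, which does not divide 9. This proves the claim.

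The two lifts of the edge cross the annulus in opposite directions. Close a lift by a path of signed length $j$ in $\varphi$. The resulting loop crosses $\varphi$ once and has class $2(h+j)/r-3$. The classes so obtained fill $1+6\Z$ for one lift and $-1+6\Z$ for the other, and the loop is a meridian when its class is $\pm1$. Hence both $j=r-h$ and $j=2r-h$ give meridians.

We thus find a meridian made of two edges $f_1,f_2$, lying over edges of $C$ of degrees two and three. Name the colours so that they have type $ab$. If $q=8$, the ninth triangle of $Y'$ has a free edge of type $ab$ and is attached along its other two edges. So in both cases the meridian lies in $\Sigma$, and the link of $c$ in $Y'$ is a theta graph with nine edges.

\smallskip
{\it Step 4.}
Let $z$ be a triangle of $\Sigma$ adjacent to $f_1$, and let $\gamma^*$ consist of $f_2$ and the other two sides of $z$. Insertion along $\gamma^*$ gives $\Gamma^*$, in which $z$ is joined to a new vertex by an $ab$-double edge $\delta^*$. The $cd$-cycles through its ends come from those through $f_1$ and $f_2$, and have total length $4+6+2$. This proves (i).

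Cancelling $\delta^*$ in $\Gamma^*_{abd}$ gives back $\Gamma'_{abd}$. The vertices, edges and faces of the above theta graph are respectively the $ad$- and $bd$-cycles, the $d$-edges, and the $ab$-cycles of $\Gamma'_{abd}$. This proves (ii).
\qed

\section{PL recognition via lens space surgeries}

Call a 4-manifold {\it standard} if it is a connected sum of copies of $\pm\CP$ and $\Sp^2\times\Sp^2$. Disc bundles are always over $\Sp^2$, and circle actions are smooth and non-trivial. Let $L(n)$ be the oriented result of $n$-surgery on the unknot. For a knot exterior $X$, put $\kappa(X)=\frac12\Delta_X''(1)$, where the Alexander polynomial $\Delta_X(s)$ is symmetric and $\Delta_X(1)=|\mathrm{Tors}\,H_1(X)|$. We use the following results.

\begin{itemize}
\item[(S1)] \cite[Theorem 1.1]{WY} If $L(n)$ and $L(m)$, with $n\ge|m|>0$, are related by a distance one surgery, then $m\in\{\pm1,n,n-1,n-4\}$, or $(n,-m)$ is one of
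$$(3,2),\ (5,5),\ (6,2),\ (6,3),\ (9,5),\ (9,9),\ (10,10),\ (14,10).$$
\item[(S2)] A knot in $\Sp^3$ with an integral surgery $L(n)$ is trivial or a trefoil.\footnote{For $n=0$ see \cite{Ga}, and for surgery coefficient $n\ne0$ see \cite{KMOS}. For coefficient $-n$, the changemaker of \cite{Gr} lies in $\Z^2$, so the genus is at most one, and \cite{GT} applies.} If $L(n)$ bounds a rational homology ball, then $|n|\in\{1,4\}$ \cite{Li}.
\item[(S3)] \cite{RR} Let $X$ be irreducible, not a solid torus, with two L-space fillings. Write $\Delta_X/(1-s)$, up to a power of $s$, as $\sum_{i\ge0}c_is^i$ with $c_0\ne0$. Then $0\le c_i\le|\mathrm{Tors}\,H_1(X)|$. The span of $\Delta_X$ is the Thurston norm plus one, and $X$ fibres if $c_0=1$. If $H_1(X)=\Z$, the L-space slopes form an interval. The fillings at its endpoints have $|H_1|=i-j$ for some $i,j$ with $c_i=0$, $c_j=1$. The fillings in its interior have Floer simple cores.
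\item[(S4)] (\cite{H}, based on \cite{Ba}) A Floer simple knot generating the first homology of a lens space of order $n$, and having genus at most $(n+1)/4$, is a simple knot. In $L(n)$, such a knot lies on a Heegaard torus.
\item[(S5)] \cite{W} If $X$ is the exterior of a null-homologous knot in a rational homology sphere $Q$, the Casson--Walker invariant of its $p/q$-filling, $p>0$, is
$$\lambda(Q)-\frac{\mathbf s(q,p)}2+\frac{q\,\kappa(X)}{p\,|H_1(Q)|},$$
where $\mathbf s$ is the Dedekind sum.
\end{itemize}

\begin{proposition}\label{circle}
Let the closed manifold $M$ be obtained from a disc bundle or a ball $D$ by attaching a 2-handle and then a disc bundle $D'$. If the exterior $X\subset\partial D$ of the attaching circle admits a circle action, then $M$ is standard. This is always the case if $D$ is a ball.
\end{proposition}

\dimo
The 2-torus acts on $D$. Every circle action on $\partial D$ is conjugate to a subaction \cite{Ra}, and every diffeomorphism of $\partial D$ is isotopic to one normalizing the torus action (by Cerf's theorem and \cite{Gl,Bo}). Hence every circle action on $\partial D$ extends over $D$, and likewise for $D'$.

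The action on $X$ extends linearly over the attaching solid torus and the 2-handle, and then over $D$ and $D'$. Since $M$ is simply-connected, it is standard by \cite{F} and the 3-dimensional Poincar\'e conjecture. The last assertion follows from (S2).
\qed

As in \cite{WY}, we now combine the Casson--Walker invariant with Floer homology.

\begin{proposition}\label{pairs}
Let $X$ have fillings $L(m)$ and $L(n)$ at distance one, with $|m|,|n|\ge2$.
\begin{itemize}
\item[(a)] If $|m|-|n|=\pm1$, or $\pm\{m,n\}$ is $\{3,7\}$ or $\{3,-6\}$, then $X$ admits a circle action.
\item[(b)] If $\pm\{m,n\}=\{5,-9\}$, then $\kappa(X)=15$.
\end{itemize}
\end{proposition}

\dimo
In each case one of the two cores is homologically non-trivial, so $X$ is irreducible. If $X$ is not a solid torus and $\Delta_X$ has span $2g$, summation by parts and (S3) give
\begin{equation}\label{pos}
\kappa(X)=\sum_{i<g}(2g-2i-1)c_i\ \ge\ 2g-1\ \ge\ 1.
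\end{equation}

Let $(m,n)=(3,-6)$. The orders are not coprime, so the knot in $L(3)$ is null-homologous and the coefficient is $\pm2$. Since $\lambda(L(-6))-\lambda(L(3))=\frac5{36}+\frac1{36}$, (S5) gives $\kappa=1$. Thus $g=c_0=1$ and $\Delta_X=s+1+s^{-1}$. So $X$ is a punctured torus bundle with periodic monodromy, and admits a circle action.

In the other cases $H_1(X)=\Z$. If $|m|-|n|=\pm1$, we may assume $n=m+1>2$, by (S1) and $L(2)=L(-2)$. View $X$ as a knot exterior in a homology sphere. For a suitable choice of this sphere and a sign $\varepsilon$, the two slopes are as in the table below. The values of $\kappa$ come from subtracting the two instances of (S5), using $\mathbf s(1,p)=\frac{(p-1)(p-2)}{12p}$ and $\mathbf s(2,p)=\frac{(p-1)(p-5)}{24p}$.
$$\begin{array}{c|c|c|c}
(m,n)&\text{slopes}&\kappa\ (\varepsilon=1)&\kappa\ (\varepsilon=-1)\\ \hline
(m,m+1)&\varepsilon m,\ \varepsilon(m+1)&0&-(m-1)(m+2)/12\\
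(3,7)&3\varepsilon,\ 7\varepsilon/2&3&-10/3\\
(5,-9)&5\varepsilon,\ 9\varepsilon/2&15&-52/3
\end{array}$$
By (\ref{pos}) we have $\varepsilon=1$, and $X$ is a solid torus in the first row.

In the second row, (\ref{pos}) gives $g=2$, and $c_i=0$ exactly for $i=1,3$. By (S3), the slope giving $L(7)$ is interior to the L-space interval, so its core is Floer simple. By (S4), this core lies on a Heegaard torus, so $X$ admits a circle action.
\qed

\begin{proposition}\label{three}
Let $M=W\cup D$ be closed, where $D$ is a disc bundle and $W$ is the trace of a two-component link with framings $m_1,m_2$ and linking number $\ell$. Write $\partial W=L(n)$, and suppose that the trace of each component is a disc bundle. If $M$ is not standard, then, up to orientation and numbering,
$$n=-9,\qquad (m_1,m_2,|\ell|)=(5,5,4)\ \text{ or }\ (5,9,6).$$
\end{proposition}

\dimo
We have $m_1m_2-\ell^2=\pm n$, and each $L(m_i)$ is related to $L(n)$ by a distance one surgery. Orient $M$ so that $n\ge0$. If one of $m_1,m_2,n$ is $\pm1$, blow it down and apply Proposition~\ref{circle}. So none of them is $\pm1$. By the same proposition, no pair $\{m_i,n\}$ is as in Proposition~\ref{pairs}(a).

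If $n$ is even, some $m_i$ is odd, because $H_1(\partial W)$ is cyclic. This contradicts (S2) for $n=0$, and (S1) for $n>0$. So $n\ge3$ is odd, and $m_i\ne0$ by (S2). By (S1), for each $i$ either $m_i\in\{n-4,n,n+4\}$ or $\{n,-m_i\}\subset\{5,9\}$.

If some $m_i$ is negative, both are, since $|m_1m_2-\ell^2|\le9$. Then $m_1m_2\in\{25,45,81\}$, and the only solutions are $25-4^2=9$ and $45-6^2=9$. Reversing the orientation gives the statement.

Suppose that $0<m_1\le m_2$. Put $\mu=(m_1+m_2)/2$ and $\nu=(m_2-m_1)/2\in\{0,2,4\}$. From $\mu^2-\ell^2=\nu^2\pm n\neq0$ we get $2\mu-1\le n+\nu^2$. Hence $m_1=n-4\ge5$, with $n=9$ if $\nu\le2$, and $n\le17$ if $\nu=4$. The solutions $(m_1,m_2,|\ell|;n)$ are
$$(5,5,4;9),\qquad(5,9,6;9),\qquad(13,21,16;17).$$
In each case $W$ is positive definite and has no class of square one.

Glue to $W$ the linear plumbing of $n-1$ spheres of square $2$, which bounds $L(-n)$. By Donaldson's theorem \cite{D}, the resulting lattice is $\Z^{n+1}$. Since $n\ge5$, the chain of spheres involves exactly $n$ coordinates. The remaining unit vector comes from $H_2(W)$, a contradiction.
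\qed

\section{PL classification for $\beta_2\le2$}

Call a triple of colours {\it good} if one of its three numbers $t_{ij}$ is zero, or two of them are at most one.

\begin{proposition}\label{good}
Let $abc$ be a good triple. Let $Z\subset K_{abc}$ consist of the 1-skeleton and of triangles whose boundaries form a basis of its first homology mod 2. Then $Z$ is collapsible. Hence, if $M$ is simply-connected, it has a handle decomposition with no 1-handles, $\beta_2+t_{de}$ 2-handles and $t_{de}$ 3-handles.
\end{proposition}

\dimo
Collapse $Z$ as far as possible, and suppose that $q>0$ triangles remain. Their union has no 2-cycle mod 2, so it has at least $q+2$ edges. At most $\min\{\lfloor q/2\rfloor,t_{ij}+1\}$ of them have type $ij$. Goodness forces $q=4$ and all edge degrees to be two, which gives a 2-cycle mod 2. So $Z$ collapses to a tree. If $M$ is simply-connected, so is $K_{abc}$. Thus $Z$ exists, and (\ref{count}) counts the other triangles.
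\qed

\noindent{\it Proof of Theorem~\ref{small}.}
Let $\beta_2=0$ and $T\le11$. It suffices to find a good triple $abc$ with $t_{de}\le1$. Indeed, there is then at most one 2-handle, attached along a $0$-framed unknot by \cite{Ga}, and $M\cong\Sp^4$ by \cite{LP}.

If no $t_{ij}$ vanishes, at most one exceeds 1, and such a triple exists. It also exists if there are two disjoint pairs, one with $t=0$ and the other with $t\le1$. Suppose that $t_{de}=0$ and that there are no such pairs. Then $t_{ab},t_{bc},t_{ca}\ge2$, so another $t_{ij}$ vanishes, say $t_{ad}$. Then $t_{be},t_{ce}\ge2$, so $t_{ae}+t_{bd}\le1$, a contradiction.

Let $\beta_2=1$ and $T\le9$. It suffices to find a good triple $abc$ with $t_{de}=0$, since the only 2-handle is then attached along an unknot \cite{GL}. Suppose there is none. Let $z$ pairs have $t=0$ and let $y$ pairs have $t\ge2$. From $10-z+y\le9$ we get $z>y$.

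The triple opposite to a pair with $t=0$ contains no pair with $t=0$, and at least two with $t\ge2$. Hence $y\ge2$ and $z\ge3$. Distinct triples share at most one pair, so $y\ge3$ and $z\ge4$. The pairs with $t=0$ meet pairwise, so they are the four pairs containing one colour. Each other pair lies in two of the four opposite triples. Thus $y\ge4=z$, a contradiction.
\qed

\begin{proposition}\label{two}
A simply-connected $M$ with $\beta_2=2$ and $k(M)\le9$ is standard.
\end{proposition}

\dimo
Take $\Gamma$ as in (C1), so that $T\le3$. By Proposition~\ref{circle}, it suffices to write $M$ as the union of a disc bundle, a 2-handle and a ball. A graph on five vertices with at most three edges either lies in the complete bipartite graph $K_{2,3}$ or is a triangle. Applying this to the pairs with $t>0$ gives two cases.

\smallskip
{\it Case 1: $t_{ab}=t_{bc}=t_{ca}=t_{de}=0$.}
There are three $de$-cycles, and the shortest has length at most 6. By Proposition~\ref{short}, the other two triangles of $K_{abc}$ form a locally flat sphere. This gives the decomposition.

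\smallskip
{\it Case 2: $t_{ab}=t_{bc}=t_{ca}=1$, and the other $t_{ij}$ vanish.}
There are six $de$-cycles, of total length 20, so at least two are double edges.

Suppose that one of them is not flat, and apply Proposition~\ref{move}. By minimality $\delta^*$ is not a dipole, so its ends lie in one component of $\Gamma^*_{cde}$. The two $cd$-cycles in (i) therefore give triangles with the same boundary, forming a sphere $S\subset K_{abe}$. The other two $cd$-cycles have total length 8, so $S$ is locally flat by Proposition~\ref{short}. One of the two remaining triangles cancels the second edge $ab$, and the other gives a 2-handle. As $t_{cd}=0$, we have the decomposition.

Suppose now that there are two flat $de$-double edges $\delta,\delta'$. If the boundaries of the five triangles other than $\delta$ span the mod 2 homology of the 1-skeleton of $K_{abc}$, then Proposition~\ref{good} gives the decomposition, with disc bundle $D_\delta$. The same holds for $\delta'$.

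Otherwise there are mod 2 cochains $\phi,\phi'$ whose coboundaries are the indicator functions of $\delta,\delta'$. If $\phi$ were constant on the two edges $ab$, then $\delta$ would be a bridge of $\Theta_c$. So $\phi$ and $\phi'$ are non-constant on each of the three pairs of edges. Then $\phi+\phi'$ is constant on each pair, and its coboundary takes the same value on all six triangles. This is a contradiction.
\qed

\section{Double edges in simple crystallizations}

\begin{proposition}\label{exists}
Every simple crystallization $\Gamma$ of order 20 has a double edge.
\end{proposition}

\dimo
Suppose not. By (\ref{count}), each pair of colours has four cycles. Call the pair {\it long} if their lengths are $4,4,4,8$, and {\it short} if they are $4,4,6,6$.

Let $G^a_{bd}$ be the plane bipartite graph whose vertices are the $ab$- and $ad$-cycles, whose edges are the ten $a$-edges, and whose faces are the $bd$-cycles. Label each $a$-edge by its $ae$-cycle. We name the four labels $0,x,y,z$, and regard them as zero and a basis of $\Z^3$.

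In the link of $c$, the subcomplex spanned by $b,d,e$ is contractible. It is the mapping cone of the labelling map from $G^a_{bd}$ to a graph with two vertices and four edges. Hence:
\begin{itemize}
\item[(U)] taking alternating sums of labels gives an isomorphism $H_1(G^a_{bd})\to\Z^3$.
\end{itemize}
In particular, $ab,ad,ae$ are not all long. Otherwise the sum of all edges would be a cycle mod 2 with image zero.

\smallskip
{\it Step 1: split triples.}
Call a triple $ade$ {\it split} if the planar graph $\Gamma_{ade}$ has a 2-edge cut. Equivalently, two of its edges lie on two common cycles.

A minimal side of such a cut, closed up by an edge, is a 3-connected cubic bipartite planar graph. Up to order 12, the only such graphs are the cube and the hexagonal prism. There are two disjoint minimal sides. If both are cubes, the other four vertices come from the 3-coloured graph of order four, and each of its two double edges must be interrupted by a cube. Since each pair of colours has four cycles, there are two possibilities.
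\begin{itemize}
\item {\it Type I.} A cube and a prism with $de$-coloured hexagons are joined by cutting an $a$-edge in each.
\item {\it Type II.} In the graph formed by two $de$-double edges and two $a$-edges, a cube is inserted in the $d$-edge of one double edge, and another in the $e$-edge of the other.
\end{itemize}
In both types $ad$ and $ae$ are long and $de$ is short. We call $a$ the {\it middle} colour. Inspection of the cuts gives:
\begin{itemize}
\item[(R)] two cycles sharing two edges both have length at least 6. If one has length 6, the triple has type II and the shared edges do not have the middle colour.
\end{itemize}
Label the $a$-edges by $ae$-cycles, with $0$ the cycle of length 8. The labels along the $ad$-cycles are then as follows, and the same holds with $d,e$ exchanged.
$$\begin{array}{c|c|c}
&\text{8-cycle, in cyclic order}&\text{4-cycles}\\ \hline
\text{I}&(0,x,0,y)&\{x,0\},\ \{y,z\},\ \{z,0\}\\
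\text{II}&(0,0,x,y)&\{x,y\},\ \{0,z\},\ \{0,z\}
\end{array}$$

The long pairs form a graph on the five colours, of maximum degree at most two. Each split triple is an induced path in it. By (C2), each colour is omitted by some split triple. Therefore the long pairs form a 4-cycle or a 5-cycle.

In a 4-cycle all four triples are split. In a 5-cycle, at least one of any two consecutive triples is split. In both cases, some two consecutive triples are split. Moreover, for each split triple $ade$ with middle colour $a$, there is a fourth colour $b$ with $ab$ and $bd$ short.

\smallskip
{\it Step 2: type I does not occur.}
Suppose that $ade$ has type I, and choose $b$ as above. The triple $abd$ is not split, so $G^a_{bd}$ has no parallel edges and no cut vertex. It has an $ad$-vertex $\Omega$ of degree four, two $ab$-vertices $B_1,B_2$ of degree three, and five vertices of degree two.

Hence $\Omega$ is joined to each $B_i$ by an edge $m_i$ and by a path $n_in_i'n_i''$, while $B_1$ is joined to $B_2$ by a path $k_1k_2$. Since $bd$ is short, the cyclic order at $\Omega$ is $m_1,n_1,m_2,n_2$. A basis of $H_1$ is
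$$\xi_i=m_i-n_i+n_i'-n_i''\quad(i=1,2),\qquad \xi_3=m_1-m_2+k_2-k_1.$$

We identify edges with their labels. By the table, $\xi_1+\xi_2+\xi_3\equiv n_1+n_2+x+y$ mod 2. So (U) forces $n_1=n_2=0$, and we may assume $m_1=x$, $m_2=y$. By (R),
$$n_1',n_2'\ne0,\qquad n_1'',k_1\ne x,\qquad n_2'',k_2\ne y.$$
The $ad$-cycles of length four are $\{n_1',n_1''\}$, $\{n_2',n_2''\}$ and $\{k_1,k_2\}$. If the first is labelled $\{x,0\}$, then $\xi_1=2x$. The four other assignments give:
$$\begin{array}{c|c|c|c}
\xi_1&\xi_2&\xi_3&|\det|\\ \hline
x+z&x+y&x-2y+z&2\\
x\pm(y-z)&x+y&x-y\pm z&\text{even}\\
x+z&2y-z&2x-y&5\\
x\pm(y-z)&y+z&2x-y&5\text{ or }3
\end{array}$$
Every case contradicts (U).

\smallskip
{\it Step 3: consecutive triples of type II do not occur.}
Let $ade$ and $abe$ have type II, with middle colours $a$ and $e$ respectively. Let $\Omega$ now be the $ae$-cycle of length 8, and let $B_1,B_2$ be the $ab$-cycles of length 6. The description of type II shows that $G^a_{be}$ has the following shape.
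\begin{itemize}
\item $B_1$ is joined to $\Omega$ by two edges $v,v'$, which are opposite at $\Omega$, and by a path $r_1r_2r_3$.
\item $B_2$ is joined to $\Omega$ by an edge $k$, and carries a loop $q_1q_2q_3q_4$.
\end{itemize}
In particular, the 8-cycle is the only common neighbour of $B_1$ and $B_2$.

Label the edges by $ad$-cycles, using the first table. We may assume $\{v,v'\}=\{0,x\}$ and $\{r_3,k\}=\{0,y\}$. Apply (U) mod 2. The loop has non-zero sum, so we may assume that $\{q_1,q_2\}=\{x,y\}$, and that both $\{q_3,q_4\}$ and $\{r_1,r_2\}$ are $\{0,z\}$. The three sums $x$, $z+r_3$ and $x+y+z$ must be independent. So $r_3=0$ and $k=y$.

Now (R) gives $r_2\ne0$ and $q_1\ne y$, that is, $r_1=0$ and $q_1=x$. Thus $B_1$ has two edges labelled $0$. By (R), the triple $abd$ has type II with middle colour $d$, so $G^a_{bd}$ also has the above shape. But in $G^a_{bd}$ the 4-cycle $x$ is a common neighbour of $B_1$ and $B_2$, a contradiction.
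\qed

\section{Classification results for gem-complexity nine}

Let $\Gamma$ be a simple crystallization of order 20, with $de$-cycles $\alpha_0,\dots,\alpha_3$, where $\alpha_0$ is a double edge. The complex $K_{abc}$ consists of four triangles with a common boundary. Let $S_{ij}$ be the sphere formed by the triangles $\alpha_i$ and $\alpha_j$. Say that the vertex $c$ is {\it $i$-knotted} if the cycle of $\Theta_c$ omitting $\alpha_0$ and $\alpha_i$ is knotted, and similarly for $a$ and $b$.

The triangles $\alpha_1,\alpha_2$ give 2-handles attached to the ball $N(\alpha_3)$ along a link $\Lambda=\Lambda_1\cup\Lambda_2$, which we orient by the common boundary. The trace of $\Lambda_i$ is $N(S_{i3})$, and the complement of the trace of $\Lambda$ is $D_{\alpha_0}$. Let $m$ be the framing of $\Lambda_2$, let $\ell$ be the linking number, and put $\ell'=m-\ell$.

The next proof uses a special case of the factorization of Alexander polynomials for string links \cite{KLW}.

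\begin{proposition}\label{formula}
Suppose that all $|\alpha_i|\le10$, that no vertex is 1-knotted, and that no vertex is both 2- and 3-knotted. Suppose also that $|m|\ge2$ and $\gcd(m,\ell)=1$. Then $\Lambda_2$ is unknotted, and the exterior $X$ of $\Lambda_1$ in $\partial N(S_{23})=L(m)$ satisfies
\begin{equation}\label{kappa}
\kappa(X)=\frac{(\ell^2-1)(\ell'^2-1)}{24}+m\sum_{\text{\rm 3-knotted}}(\ell\pm1)+m\sum_{\text{\rm 2-knotted}}(\ell'\pm1),
\end{equation}
where the sums run over the vertices among $a,b,c$ of the indicated kind, with suitable signs.
\end{proposition}

\dimo
The knot $\Lambda_2$ is the connected sum of the three local knots of $S_{23}$, so it is trivial.

The three triangles meet the boundary $\Sp^1\times\Sp^2$ of a neighbourhood of their common boundary in a closed 3-string link. This is the product of three factors, obtained from the theta curves $\Theta_a-\alpha_0$, $\Theta_b-\alpha_0$, $\Theta_c-\alpha_0$ by removing neighbourhoods of their vertices. Since $|\alpha_0|=2$, the exterior $V$ of each factor is a handlebody of genus two. Let $u_1,u_2,u_3$ be the classes of the meridians, so that $u_1u_2u_3=1$.

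\smallskip
{\it The factors.}
In each theta curve, two cycles are unknotted. Removing a neighbourhood of their common edge leaves a tangle with unknotted strands and handlebody exterior, which is rational by \cite{Go}. Its denominator is the determinant of the third cycle.

Suppose that this cycle is knotted. Its group is presented by a path $w$ of length at most 10 in a graph with three edges. By Proposition~\ref{short}(a), some edge $x$ is used exactly three times. Take another edge as a maximal tree. Since the exponent sum of $x$ is odd, the Fox derivative $\partial w/\partial x$ evaluates at $-1$ to the determinant, up to sign. So the determinant is 3.

Thus each factor is either a braid or, up to braids, the rational tangle with three vertical crossings. In the latter case its strands are $1,j$, where $j=2$ at a 3-knotted vertex and $j=3$ at a 2-knotted vertex.

Let $P_\pm\subset\partial V$ be the two pairs of pants at the ends of a factor. Let $J_\pm$ be the determinants of the abelianized Fox Jacobians of $\pi_1(P_\pm)\to\pi_1(V)$. For a braid they are units. For the three-crossing tangle, $\pi_1(V)$ is free on generators $x,y$ of classes $u_1,u_j^{-1}$. The two ends have bases
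$$\{x,\ (xyx)y(xyx)^{-1}\}\qquad\text{and}\qquad\{y,\ (xy)x(xy)^{-1}\}.$$
Up to units and order, $J_\pm$ are therefore $1-(1-u_1^{\varepsilon})(1-u_j^{\varepsilon})$, with $\varepsilon=\pm1$. The same holds for the mirror tangle.

\smallskip
{\it The polynomial.}
Present the group of $\Lambda$ with two generators for each $V$, and one for the meridian of the third strand. Three relations express this meridian in the three handlebodies, and three identify a further generator of each pair of pants. Delete the column of that meridian from the Alexander matrix. The resulting determinant is $(u_1u_2-1)\Delta_\Lambda$, up to a unit, and it expands as $\pm\prod J_+\pm\prod J_-$. Hence
$$(u_1u_2-1)\Delta_\Lambda\doteq \omega F-\bar F .$$
Here $\omega$ is a unit, the bar inverts the variables, and $F$ has one factor $1-(1-u_1^{\varepsilon})(1-u_j^{\varepsilon})$ for each knotted vertex.

When $u_1u_2=1$ we have $F=\bar F\neq0$, so $\omega$ is a power of $u_1u_2$. When $u_1=1$ we have $F=1$, so the exponent is $\pm\ell$ by the Torres formula. Exchanging $F$ and $\bar F$ if necessary, we take it to be $\ell$.

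In $H_1(X)=\langle s\rangle$ we have $(u_1,u_2,u_3)=(s^m,s^{-\ell},s^{-\ell'})$, and the core of the surgery on $\Lambda_2$ has class $s^{\pm\ell}$. Therefore
\begin{equation}\label{alex}
\Delta_X\doteq\frac{(s-1)(s^{\ell\ell'}F-\bar F)}{(s^\ell-1)(s^{\ell'}-1)}.
\end{equation}
Put $s=\exp\theta$ and $\log F=A\theta^2+B\theta^3+O(\theta^4)$. The coefficient of $\theta^2$ in the symmetrized form of (\ref{alex}) is
$$\kappa(X)=\frac{(\ell^2-1)(\ell'^2-1)}{24}+A+\frac{2B}{\ell\ell'}.$$
A factor of $F$ contributes $m\ell$ to $A$ if $j=2$, and $m\ell'$ if $j=3$. In both cases it contributes $\varepsilon m\ell\ell'/2$ to $B$. This proves (\ref{kappa}).
\qed

\begin{proposition}\label{ten}
If $\alpha_0$ is flat, all $|\alpha_i|\le10$, and no vertex is 1- or 2-knotted, then $M$ is standard.
\end{proposition}

\dimo
Suppose not. The spheres $S_{13}$ and $S_{23}$ are locally flat, so Proposition~\ref{three} applies to $\Lambda$ and $D_{\alpha_0}$. Up to orientation and exchanging $\alpha_1,\alpha_2$, we have $m=5$ and $\ell\in\{\pm4,\pm6\}$, and $X$ has a filling $L(-9)$. By Proposition~\ref{pairs}(b), $\kappa(X)=15$.

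For $\ell=4,6,-4,-6$, the first term of (\ref{kappa}) is $0,0,50,175$. So a sum of at most three numbers $|\ell|\pm1$ must equal $3,3,7,32$, respectively. This is possible only for $\ell=4$, with one knotted vertex and $\varepsilon=-1$. Then $F=s^4+s^{-5}-s^{-1}$, and (\ref{alex}) gives
$$\Delta_X=s^4-s+1-s^{-1}+s^{-4}.$$

Since $X$ has a filling $L(-9)$, its 9-fold cyclic cover is a knot exterior in $\Sp^3$. By Fox's formula, $\Delta_X(\eta)$ is then an algebraic unit for a primitive ninth root of unity $\eta$. However, $v=\eta+\eta^{-1}$ satisfies $v^3-3v+1=0$, and $\Delta_X(\eta)=-(v+3)(v-1)$ has norm $-17$ in $\mathbb Q(v)$. This is a contradiction.
\qed

\begin{proposition}\label{simple}
A PL 4-manifold $M$ with a simple crystallization of order 20 is standard.
\end{proposition}

\dimo
Suppose not. By Proposition~\ref{exists} there is a double edge. If some double edge is not flat, apply Proposition~\ref{move}. The double edge $\delta^*$ is then flat, by (i), (\ref{flat}) and Proposition~\ref{short}(b). After renaming the colours, we may therefore assume that $\alpha_0$ is a flat $de$-double edge, and that one of the following holds:
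\begin{itemize}
\item[(A)] all double edges are flat;
\item[(B)] $(\Gamma,\alpha_0)$ is a pair $(\Gamma^*,\delta^*)$ given by Proposition~\ref{move}, so that all $|\alpha_i|\le8$.
\end{itemize}
Order the other cycles so that $|\alpha_1|\le|\alpha_2|\le|\alpha_3|$. Their total length is 18. By Proposition~\ref{short}, no vertex is $i$-knotted when $|\alpha_i|\le6$. In particular, $S_{23}$ is locally flat.

If $\alpha_1$ is a flat double edge, the complement of $N(S_{23})$ is the trace of a link whose components have traces $D_{\alpha_0}$ and $D_{\alpha_1}$. In that case Proposition~\ref{three} gives:
\begin{itemize}
\item[($*$)] $S_{23}$ has square $\pm9$, and one of $D_{\alpha_0},D_{\alpha_1}$ has Euler number $\pm5$, with the same sign.
\end{itemize}

\smallskip
{\it Case 1: $|\alpha_2|\le6$.}
By Proposition~\ref{ten}, $|\alpha_3|\ge12$. So (A) holds and $|\alpha_1|=2$. Proposition~\ref{three}, applied to $\Lambda$, shows that $D_{\alpha_0}$ has Euler number $\pm9$. Exchanging $\alpha_0$ and $\alpha_1$, so does $D_{\alpha_1}$. This contradicts ($*$).

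\smallskip
{\it Case 2: the lengths are $2,2,8,8$.}
In case (A), number the two double edges so that $D_{\alpha_0}$ is as in ($*$). Let $\Gamma'$ be obtained by cancelling $\alpha_0$. Call a colour among $a,b,c$ {\it tight} if it forms no double edge with $d$ or $e$ in $\Gamma'$.

We claim that at most one colour is tight. If $a$ is tight, the graph $G^a_{de}$ of $\Gamma'$ has no leaves, and its faces have lengths $2,8,8$. So it is a theta graph with arcs of lengths $1,1,7$. After $\alpha_1$ is also cancelled, the $a$-edges join $\alpha_2$ to $\alpha_3$ as in an octagonal prism.

If $b$ were tight too, the two prisms would differ by a rotation. The colours $a,b,d,e$ now give a crystallization of $\Sp^3$ with two $de$-cycles and two $ab$-cycles $x,y$. The path $w_c(\alpha_2)$ would be $(xy^{-1})^4$, giving $H_1(\Sp^3)=\Z_4$. This proves the claim.

If $c$ is $i$-knotted, no $a$- or $b$-edge of $\Gamma'$ is parallel to an edge of $\alpha_i$. Otherwise $w_c(\alpha_i)$ would shorten to length 6, against Proposition~\ref{short}(a). By the claim, no vertex is both 2- and 3-knotted.

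By Proposition~\ref{ten}, applied with either numbering of $\alpha_2,\alpha_3$, some vertex is 3-knotted and another is 2-knotted. The third colour is then tight. By the claim again, the third vertex is neither 2- nor 3-knotted. So the knotted vertices are exactly the two whose colours are not tight.

In case (B), return to the colour names of Proposition~\ref{move}. By (ii), the colour $d$ is tight, so the vertex $e$ is knotted. By (i), once $\delta^*$ is cancelled, one $cd$-cycle contains five of the nine $d$-edges. By (ii), each $ab$-cycle of length 8 meets eight distinct $d$-edges. Its path $w_e$ therefore uses one edge at least four times. But Proposition~\ref{short}(a) requires multiplicities $2,3,3$, a contradiction.

In case (A), ($*$) shows that $X$ has fillings $L(9)$ and $L(-5)$, for a suitable orientation. So $m=9$, $\gcd(m,\ell)=1$, and $\kappa(X)=15$ by Proposition~\ref{pairs}(b). Each sum in (\ref{kappa}) has exactly one term, whence
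$$\kappa(X)\ge 9(\ell+\ell'-2)=63.$$
This contradiction completes the proof.
\qed

\noindent{\it Proof of Theorem~\ref{main}.}
Let $k(M)=9$. By \cite[Section 6]{CC}, $M$ is simply-connected, and by (\ref{count}) it has a crystallization with $3\beta_2+T=9$. If $\beta_2\le2$, then Theorem~\ref{small} and Proposition~\ref{two} show that $M$ is $\Sp^4$ or standard. In that case $k(M)\le6$ by \cite{CC}. So $\beta_2=3$ and $T=0$, and $M$ is standard by Proposition~\ref{simple}. Since $(\Sp^2\times\Sp^2)\#(-\CP)\cong\CP\#_2(-\CP)$, the manifold $M$ is $\#_3\CP$ or $\CP\#_2(-\CP)$.

Conversely, graph connected sums of three order 8 crystallizations of $\CP$ represent these two manifolds with 20 vertices, and this order is minimal by (\ref{count}). The second statement follows by adding the classification for $k\le8$ in \cite{CC}.
\qed

\end{document}
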